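\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,tabularx,enumitem,pifont}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{asp}[theorem]{Assumption}
\newtheorem{exm}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\BR}{\operatorname{BR}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\q}{\mathbf q}
\newcommand{\z}{\mathbf z}
\newcommand{\e}{\mathbf e}
\newcommand{\n}{\mathbf n}
\newcommand{\vv}{\mathbf v}
\newcommand{\cmark}{\ding{51}}
\newcommand{\xmark}{\ding{55}}

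\title{\LARGE\bfseries Fictitious Play Converges in $2\times n$ Games\\ Only for Expected-Utility Maximizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In nonlinear fictitious play (NL-FP), each agent ranks its actions by a general functional, such as a risk measure, of the payoff distribution implied by the opponent's past play. We determine which functionals preserve the classical convergence theorem for $2\times n$ games. Among continuous functionals that strictly respect stochastic dominance, NL-FP approaches equilibrium in every nondegenerate $2\times n$ game \emph{if and only if} the two-action player maximizes expected utility. The other player's functional is irrelevant. For every departure from expected utility, however small, we construct an open set of games in which beliefs oscillate forever at a positive distance from equilibrium. The oscillation occurs from an open set of initial beliefs, in continuous and in discrete time, and under every tie-breaking rule. No smoothness is assumed. A local form of the theorem also covers conditional value-at-risk at every level below one, mean-variance, and mean-semivariance. Finally, we show that a convex or concave advantage function excludes such cycles in continuous time, even when best responses do not factor through a linear statistic.
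\end{abstract}

\section{Introduction}
\label{sec:intro}

Fictitious play (FP) \cite{brown} is the basic model of how uncoordinated agents might reach an equilibrium. At iteration $k$, agent $i$ treats the empirical distribution $\hat\pi^{-i}_k$ of its opponent's actions as a forecast and plays
\begin{equation}
\label{eqt:fp}
a^i_k\in\arg\max_{a^i}\ \rho^i\bigl(r^i(a^i,A^{-i})\bigr),\qquad A^{-i}\sim\hat\pi^{-i}_k ,
\end{equation}
where $r^i$ is its payoff function. In the classical theory $\rho^i$ is the expectation. Beliefs then approach the equilibrium set in zero-sum games \cite{robinson}, in identical-interest games \cite{ms}, and in nondegenerate $2\times n$ games \cite{berger}. They need not do so in $3\times3$ games \cite{shapley}.

Many models of choice under risk are not linear in probabilities. Examples are rank-dependent utility \cite{quiggin}, cumulative prospect theory \cite{tk}, disappointment aversion \cite{gul}, and conditional value-at-risk (CVaR) \cite{ru}. Liang, Mohammadi, and Zhang \cite{lmz} recently studied Equation~\eqref{eqt:fp} with general functionals $\rho^i$, under the name \emph{nonlinear fictitious play} (NL-FP). Under finite-crossing conditions, they proved convergence in $2\times2$ games, and in those $2\times n$ games where the two-action player's best response depends on a single linear statistic of its belief. They also found one $2\times3$ game in which a CVaR player generates a periodic orbit in continuous time.

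These results leave a wide gap. The example uses a kinked functional that is far from the mean, and it consists of one orbit in one game. It does not tell us whether smooth or mildly nonlinear functionals are safe, or whether the discrete-time process can fail at all. We address three questions.
\begin{enumerate}[leftmargin=*]
\item \textit{Exactly which functionals guarantee convergence in $2\times n$ games?}
\item \textit{Does nonconvergence survive discretization and perturbations of the game and of the initial beliefs?}
\item \textit{Can convergence hold in a given game without a linear statistic?}
\end{enumerate}

The answer to the first question is that nothing beyond expected utility works. Our contributions are listed below and compared with earlier results in Table~\ref{tab:summary}.
\begin{itemize}[leftmargin=*]
\item We prove that, among continuous and strictly monotone functionals, convergence in all nondegenerate $2\times n$ games is equivalent to expected-utility maximization by the two-action player (Theorem~\ref{thm:main}). Convergence of learning is therefore a characterization of expected utility.
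\item We show that one local violation of expected utility produces oscillations that persist on open sets of games and initial beliefs, in both time conventions, against any continuous and strictly monotone opponent (Theorem~\ref{thm:cycle}). The proof is a geometric construction that needs no differentiability.
\item We give a convergence condition that involves no linear statistic. If the advantage function is convex or concave, as when a CVaR player chooses between a risky and a safe action, then the successive minima or maxima of the row frequency are monotone (Proposition~\ref{prop:convex}).
\end{itemize}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\caption{NL-FP in $2\times n$ games. \cmark: beliefs approach equilibrium; \xmark: they need not; ``open'': not settled by the cited result.}
\label{tab:summary}
\begin{tabularx}{\textwidth}{@{}XXccl@{}}
\toprule
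Two-action player & Scope & Continuous & Discrete & Reference\\
\midrule
Linear statistic & Finite crossings & \cmark & \cmark & \cite{lmz}\\
CVaR at level $1/5$ & One game, one orbit & \xmark & open & \cite{lmz}\\
\midrule
Expected utility & All nondegenerate games & \cmark & \cmark & Thm.~\ref{thm:main}(a)\\
Any other continuous, strictly monotone functional & Open sets of games and initial beliefs & \xmark & \xmark & Thm.~\ref{thm:main}(b)\\
CVaR, mean-variance, mean-semivariance & Open sets of games and initial beliefs & \xmark & \xmark$^*$ & Thm.~\ref{thm:cycle}\\
Convex or concave advantage & Isolated indifference times & \cmark & open & Prop.~\ref{prop:convex}\\
\bottomrule
\end{tabularx}

\smallskip
{\footnotesize $^*$For the two non-monotone criteria, the initial belief is given a large prior weight.}
\end{table}

\paragraph{Organization.} Section~\ref{sec:pre} sets up the model. Section~\ref{sec:main} states the characterization and applies it to standard functionals. Section~\ref{sec:geo} describes the construction of cycles. Section~\ref{sec:convex} treats convex advantages, and Section~\ref{sec:con} lists open problems. Related work is discussed in Appendix~\ref{app:lit}, and the remaining appendices contain the complete proofs.

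\section{Preliminaries}
\label{sec:pre}

\paragraph{Notation.} A \emph{lottery} is a finitely supported distribution on $\R$, and $\Delta(S)$ is the set of lotteries on a finite set $S\subset\R$. We write $\Delta_n$ for the simplex with vertices $\e_1,\dots,\e_n$. For $\vv\in\R^n$ and $\q\in\Delta_n$, the pair $(\vv,\q)$ denotes the lottery $\sum_jq_j\delta_{v_j}$, and $(x,y;p):=p\delta_x+(1-p)\delta_y$. Interiors and neighborhoods in a polytope are taken in its affine hull.

\subsection{Evaluation functionals}

An evaluation functional $\rho$ assigns a real number to each lottery.

\begin{asp}[Continuity]
\label{asp:cont}
For every $n$, the map $(\vv,\q)\mapsto\rho(\vv,\q)$ is continuous on $\R^n\times\Delta_n$.
\end{asp}

\begin{asp}[Strict monotonicity]
\label{asp:mono}
If $F\ne G$ and $F$ first-order stochastically dominates $G$, then $\rho(F)>\rho(G)$.
\end{asp}

We call $\rho$ \emph{admissible} if it satisfies both assumptions, and \emph{monotone} if Assumption~\ref{asp:mono} holds with a weak inequality. Best responses depend only on how lotteries are ranked, so the next definition is ordinal.

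\begin{defi}[Expected utility]
A functional $\rho$ is \emph{expected utility} (EU) if there is $u:\R\to\R$ such that $\rho(F)\ge\rho(G)\iff\int u\,dF\ge\int u\,dG$ for all lotteries $F,G$.
\end{defi}

\subsection{Games and nonlinear fictitious play}

We use the model of \cite{lmz}. A $2\times n$ game is a pair $A\in\R^{2\times n}$, $B\in\R^{n\times2}$. The row player uses $\rho^1$ and plays its first action with probability $p$. The column player uses $\rho^2$ and plays $\q\in\Delta_n$. The row player's \emph{advantage function} and the column player's values are
\[
d(\q):=\rho^1(A_{1\cdot},\q)-\rho^1(A_{2\cdot},\q),\qquad G_j(p):=\rho^2(B_{j1},B_{j2};p).
\]
Let $\BR^1(\q)$ be $\{1\}$, $[0,1]$, or $\{0\}$ according as $d(\q)$ is positive, zero, or negative. Let $J(p):=\arg\max_jG_j(p)$ and $\BR^2(p):=\co\{\e_j:j\in J(p)\}$. The equilibrium set $\cE_\rho$ consists of the profiles $\z=(p,\q)$ with $p\in\BR^1(\q)$ and $\q\in\BR^2(p)$.

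A \emph{trajectory} of continuous-time NL-FP is any absolutely continuous solution of
\begin{equation}
\label{eqt:ct}
\dot p\in\BR^1(\q)-p,\qquad\dot\q\in\BR^2(p)-\q .
\end{equation}
The \emph{iterates} of discrete-time NL-FP with prior weight $k_0\ge1$ are
\begin{equation}
\label{eqt:dt}
\z_{k+1}=\z_k+\frac1{k+k_0+1}\bigl((a_k,\e_{j_k})-\z_k\bigr),\qquad a_k\in\BR^1(\q_k)\cap\{0,1\},\quad j_k\in J(p_k).
\end{equation}
Ties may be broken arbitrarily. The standard process, used in \cite{lmz}, has $k_0=1$.

\begin{defi}[Nondegeneracy]
A game is \emph{nondegenerate} if $A_{1j}\ne A_{2j}$ for all $j$ and the set $\{p:|J(p)|\ge2\}$ has Lebesgue measure zero.
\end{defi}

If $\rho^2$ is admissible, almost every game is nondegenerate. Indeed, $G_j(p)$ increases strictly when a constant is added to both payoffs of column $j$. So for each $p$ a tie occurs only for a null set of matrices $B$, and Fubini's theorem applies.

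\section{Convergence in \texorpdfstring{$2\times n$}{2 x n} Games Characterizes Expected Utility}
\label{sec:main}

\begin{theorem}[Characterization]
\label{thm:main}
Let $\rho^1$ and $\rho^2$ be admissible.
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item If $\rho^1$ is EU, then in every nondegenerate $2\times n$ game, $\dist(\z,\cE_\rho)\to0$ along every trajectory and every sequence of iterates.
\item If $\rho^1$ is not EU, then for some $n$ there is a nonempty open set of $2\times n$ games in which $\liminf\dist(\z,\cE_\rho)>0$ for every trajectory that starts in a certain nonempty open set. The same holds for the iterates with $k_0=1$, from a nonempty open set and under every tie-breaking rule.
\end{enumerate}
Hence, in either time convention, NL-FP approaches equilibrium in all nondegenerate $2\times n$ games if and only if $\rho^1$ is EU.
\end{theorem}

Part (a) extends the results of \cite{berger,lmz} on approaching the equilibrium set to general opponents, and it has a short Lyapunov proof (Appendix~\ref{app:main}). The substance of the theorem is part (b). It applies in particular against a risk-neutral opponent, and when both players use the same functional.

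\subsection{One local violation is enough}

We deduce part (b) from a local statement that does not require global monotonicity.

\begin{defi}[Allais point]
\label{def:allais}
A lottery $H$ in the interior of $\Delta(S)$ is \emph{regular} for $\rho$ if there are a neighborhood $V$ of $H$, an open convex cone $C_0$ of directions in $\Delta(S)$, and outcomes $s^+,s^-\in S$ such that
\[
\delta_{s^+}-H\in C_0,\qquad H-\delta_{s^-}\in C_0,\qquad \rho(F')>\rho(F)\ \text{ whenever }F,F'\in V,\ F'-F\in C_0 .
\]
A regular $H$ is an \emph{Allais point} if on no neighborhood of $H$ is $\rho$ a strictly increasing function of an affine function.
\end{defi}

\begin{prop}
\label{prop:allais}
An admissible functional that is not EU has an Allais point.
\end{prop}

The proof is in Appendix~\ref{app:main}.

\begin{theorem}[Robust oscillation]
\label{thm:cycle}
Let $\rho^1$ satisfy Assumption~\ref{asp:cont} and have an Allais point, and let $\rho^2$ be admissible. There are $n$, a nonempty open set $\mathcal G$ of $2\times n$ games, nonempty open sets $O,O'$ of initial beliefs, and $\varepsilon>0$ such that, in every game of $\mathcal G$, the inequalities
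\begin{equation}
\label{eqt:osc}
\liminf\dist(\z,\cE_\rho)\ge\varepsilon,\qquad\limsup p-\liminf p\ge\varepsilon
\end{equation}
hold along
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item every trajectory that starts in $O$;
\item every sequence of iterates that starts in $O$, for all sufficiently large $k_0$;
\item every sequence of iterates with $k_0=1$ that starts in $O'$, provided that $\rho^1$ is monotone.
\end{enumerate}
\end{theorem}

Proposition~\ref{prop:allais} and Theorem~\ref{thm:cycle} give Theorem~\ref{thm:main}(b). The open set $\mathcal G$ contains nondegenerate games, which yields the final equivalence.

\subsection{Standard functionals}

Rank-dependent utility and cumulative prospect theory, with continuous and strictly increasing value and weighting functions, are admissible. So is disappointment aversion. Theorem~\ref{thm:main}(b) covers every instance of these models that is not itself EU. For risk measures the classification is explicit.

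\begin{coro}[Risk measures]
\label{coro:rm}
Let $\rho^1,\rho^2$ be admissible, with $\rho^1(0)=0$ and $\rho^1(X+c)=\rho^1(X)+c$ for constants $c$. Then NL-FP approaches equilibrium in all nondegenerate $2\times n$ games if and only if $\rho^1$ is the mean or an entropic risk measure $-\beta^{-1}\log\mathbb E[e^{-\beta X}]$ with $\beta\ne0$.
\end{coro}

\begin{proof}
The listed functionals are EU. Conversely, if $\rho^1$ is EU, then $u(\rho^1(F))=\int u\,dF$. Thus $u$ is strictly increasing and its range is an interval, so $u$ is continuous. A quasi-arithmetic mean that commutes with translations is arithmetic or exponential \cite{nagumo}.
\end{proof}

The next examples are not admissible, but Theorem~\ref{thm:cycle} applies to them. We take $S=\{0,1,2\}$ and write $F_s:=F(\{s\})$.

\begin{exm}[CVaR]
Fix $\alpha\in(0,1)$ and an interior $H$ with $H_0+H_1=\alpha$. Near $H$, lower-tail CVaR equals $\alpha^{-1}[(\alpha-F_0)+(\alpha-F_0-F_1)_+]$. It increases strictly when $F_0$ and $F_0+F_1$ both decrease, so $H$ is regular. Its level set through $H$ has a corner, so $H$ is an Allais point. CVaR is monotone, so all three parts of Theorem~\ref{thm:cycle} apply.
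\end{exm}

\begin{exm}[Smooth criteria]
If $\rho$ is $C^1$ near $H$ with gradient $g\ne0$ at $H$, then $H$ is regular. One can take $C_0=\{w:g\cdot w>\epsilon|w|\}$ for small $\epsilon$, and let $s^\pm$ maximize and minimize $g$. If the direction of the gradient is not constant near $H$, then $H$ is an Allais point. In terms of the moments $m_1,m_2$, mean-variance is $m_1-\lambda(m_2-m_1^2)$. For $m_1<1$, mean-semivariance is $m_1-\lambda F_0m_1^2$. Both have Allais points for every $\lambda>0$.
\end{exm}

\section{Geometric Construction of Robust Cycles}
\label{sec:geo}

This section outlines the proof of Theorem~\ref{thm:cycle} and states the lemmas it uses. They are proved in Appendices~\ref{app:geo} and~\ref{app:cycle}.

\subsection{Schedules and passes}

Fix an Allais point $H\in\Delta(S)$ of $\rho^1$. Then $|S|\ge3$, since a regular point on a segment cannot be an Allais point. We use columns whose row payoffs lie in $S$. The \emph{type} of column $j$ is the vertex $(\delta_{A_{1j}},\delta_{A_{2j}})$ of the polytope $\cZ:=\Delta(S)\times\Delta(S)$. Many columns may share a type. Let $Z(\q)\in\cZ$ be the $\q$-average of the types. Then
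\[
d(\q)=D(Z(\q)),\qquad D(F,G):=\rho^1(F)-\rho^1(G).
\]
Put $C:=C_0\times(-C_0)$, $U:=(\delta_{s^+},\delta_{s^-})$, and $W:=(\delta_{s^-},\delta_{s^+})$. We shrink $V$ to an open convex set whose closure lies in the interior of $\Delta(S)$, so that for all $Z,Z'\in\cV:=V\times V$,
\begin{equation}
\label{eqt:cone}
U-Z\in C,\qquad Z-W\in C,\qquad Z'-Z\in C\ \Longrightarrow\ D(Z')>D(Z).
\end{equation}
Thus, inside $\cV$, playing a column of type $U$ strictly raises $D$, and playing one of type $W$ strictly lowers it.

A \emph{schedule} is a map $b:[0,1]\to\cZ$ that is constant on each of finitely many intervals. It specifies the column player's response at each \emph{level} $p$. A schedule is \emph{pure} if all its values are types. Under a schedule, $\dot Z=b(p)-Z$. An \emph{up pass} is a solution with $\dot p=1-p$, and a \emph{down pass} is a solution with $\dot p=-p$. Parametrized by level, they satisfy
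\begin{equation}
\label{eqt:pass}
\frac{d}{dp}\,\frac{Z}{1-p}=\frac{b(p)}{(1-p)^2}\quad\text{(up)},\qquad
\frac{d}{dp}\,\frac{Z}{p}=-\frac{b(p)}{p^2}\quad\text{(down)}.
\end{equation}
NL-FP follows an up pass while $D>0$ and a down pass while $D<0$. The difficulty in building a cycle is that one schedule must serve every pass through a given level.

\subsection{The indifference surface bends both ways}

Exchanging the two lotteries changes the sign of $D$. So if the surface $\{D=0\}$ bends one way, it also bends the other way. The first lemma shows that both bends survive a suitable magnification.

\begin{lem}[Magnification]
\label{lem:blow}
There are a continuous, non-affine $f:(-1,1)^2\to\R$ with $f(u,-v)=-f(u,v)$, a vector $E\in C$, and affine maps
\[
\Lambda_k(x,y)=Z_k+L_kx+\nu_k\,y\,E\qquad(x\in\R^2,\ y\in\R),
\]
with $Z_k\to Z_\infty\in\cV$, $L_k\to0$, and $0<\nu_k\to0$, that have the following property. On each compact subset of $\{(x,y):x\in(-1,1)^2,\ y\ne f(x)\}$, the function $D\circ\Lambda_k$ has the sign of $y-f(x)$ for all large $k$.
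\end{lem}

We say that $(x,y)$ lies \emph{above} the graph if $x\in(-1,1)^2$ and $y>f(x)$, and we define \emph{below} likewise. The second lemma locates three turning points.

\begin{lem}[Turning points]
\label{lem:conf}
For any $f$ as in Lemma~\ref{lem:blow}, there are $\kappa>0$ and points $P_1,P_2,P_3$ on the graph of $f$ such that, with $R:=P_3+(P_3-P_2)/\kappa$,
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item $P_1+\kappa(P_1-P_2)$ and $P_2+\kappa(P_2-P_1)$ lie above the graph;
\item $R$ and $R+P_1-P_2$ lie below the graph;
\item $P_3+P_1-P_2$ lies below the graph.
\end{enumerate}
\end{lem}

Condition (a) uses a concave bend. It lets a rising trajectory turn back at $P_1$, turn again at $P_2$, and then rise past the level that first stopped it. Condition (b) uses a convex bend. It lets the trajectory turn at $P_3$ and descend through both earlier turning levels. Condition (c) makes the trajectory return to its initial level strictly inside $\{D<0\}$, although it started on the surface.

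\subsection{From a loop to a trapping region}

\begin{defi}[Loop]
\label{def:loop}
A \emph{loop} consists of a schedule $b$, a level $\bar p\in(0,1)$, a point $T\in\cV$ with $D(T)=0$, and four consecutive passes in $\cV$ (up, down, up, down) with the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The first pass starts at $(\bar p,T)$, and $b(p)-T\in C$ for $p$ slightly above $\bar p$. The last pass ends at $(\bar p,Z^-)$ with $T-Z^-\in C$.
\item The passes meet at three \emph{turning points} $T_1,T_2,T_3$ in $\{D=0\}$, at distinct levels in $(\bar p,1)$. Apart from $T$ and these points, $D>0$ on the up passes and $D<0$ on the down passes.
\item Near the level of $T_i$ the schedule is a constant $b_i$, and $T_1-b_1$, $b_2-T_2$, and $T_3-b_3$ belong to $C$.
\end{enumerate}
\end{defi}

\begin{lem}
\label{lem:loop}
There is a loop with $(b_1,b_2,b_3)=(W,U,W)$.
\end{lem}

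To handle all perturbations at once, we use approximate solutions. An \emph{$\eta$-trajectory} of a schedule $b$ is a solution of $\dot p=a_t-p$, $\dot Z=c_t-Z$, with measurable $a_t\in[0,1]$ and $c_t\in\cZ$, such that almost everywhere
\[
\begin{gathered}
D(Z_t)>\eta\Rightarrow a_t\ge1-\eta,\qquad D(Z_t)<-\eta\Rightarrow a_t\le\eta,\\
\dist\bigl(c_t,\co\{b(p'):|p'-p_t|\le\eta\}\bigr)\le\eta .
\end{gathered}
\]

\begin{lem}[Trapping region]
\label{lem:trap}
There are a pure schedule $b$, a set $K=\{\bar p\}\times\mathcal B$ with $\mathcal B\subset\cV$ a closed ball, a point $Z^\flat\in\cV$ with $D(Z^\flat)<0$, and constants $\eta,p_{\min},\tau_0,\tau>0$ such that:
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item $b$ takes every type as a value on some interval, and $b=U$ on $[0,p_{\min}]$;
\item every $\eta$-trajectory that starts within $\eta$ of $K$ or of $(0,Z^\flat)$ meets $K$ at a time in $[\tau_0,\tau]$, with $Z\in\cV$ until that time;
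\item if it starts within $\eta$ of $K$, then the minimum of $p$ up to that time lies in $[p_{\min},\bar p/2]$.
\end{enumerate}
\end{lem}

Finally, every admissible opponent can be induced to follow a prescribed pure schedule.

\begin{lem}[Column payoffs]
\label{lem:col}
Let $\rho^2$ be admissible, let $0=\pi_0<\dots<\pi_n=1$, and let $0<\eta'<\frac12\min_j(\pi_j-\pi_{j-1})$. For a nonempty open set of matrices $B$,
\[
j\in J(p)\quad\Longrightarrow\quad\pi_{j-1}-\eta'<p<\pi_j+\eta' .
\]
In particular, $|J(p)|\le2$ for all $p$.
\end{lem}

\begin{proof}[Proof sketch of Theorem~\ref{thm:cycle}]
The loop uses a narrow band of levels. Below that band we let the column player hold a mixture just inside $\{D>0\}$. The long descent toward this mixture erases almost all of the incoming error and restarts the loop near $T$. This produces a trapping region without any derivative estimate at the turning points. We then replace mixtures by rapidly alternating pure columns. This is harmless away from the surface, and the schedule is already pure wherever the trajectory meets the surface. Lemma~\ref{lem:col} turns the schedule into a game. For $k_0=1$, finitely many extra columns, used only at levels very near $0$, guide the early iterates to $(0,Z^\flat)$.
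\end{proof}

\begin{rmk}[Other learning rules]
The proof of parts (i) and (ii) uses only that the process is an $\eta$-trajectory. In each game of $\mathcal G$, the inequalities~\eqref{eqt:osc} therefore also hold for FP with a small constant step size and for the logit response dynamics at low temperature, when started in $O$.
\end{rmk}

\section{When Can a Nonlinear Player Still Converge?}
\label{sec:convex}

The construction needs both a concave and a convex bend. In a given game, only one of them may be present. The following result shows that one bend is not enough to sustain a cycle of passes.

\begin{prop}[Convex or concave advantage]
\label{prop:convex}
Let $\rho^1,\rho^2$ satisfy Assumption~\ref{asp:cont}. Suppose that $d$ is Lipschitz and either convex or concave, and that $|J(p)|=1$ for all but finitely many $p$. Suppose also that $d$ does not vanish identically on any set $\{(1-\lambda)\q+\lambda\e_j:0\le\lambda\le\epsilon\}$ with $\epsilon>0$. Consider a trajectory on which $d(\q_t)$ has finitely many zeros in each bounded time interval. Then $p_t$ converges and $\dist(\z_t,\cE_\rho)\to0$.
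\end{prop}

The proof is in Appendix~\ref{app:convex}. It compares each down pass with the preceding up pass, using a supporting hyperplane at their common turning point.

\begin{exm}[A risky and a safe action]
Let the row player use CVaR, and let its second action pay a constant $s$. By the formula of \cite{ru}, $d=\max_i\ell_i-s$ for finitely many affine functions $\ell_i$. So $d$ is convex, and the nonvanishing condition holds unless $s$ is one of the numbers $\ell_i(\e_j)$. The set $\{d=0\}$ can have several nonparallel faces, in which case the linear-projection assumption of \cite{lmz} fails.
\end{exm}

\section{Concluding Remarks}
\label{sec:con}

Among admissible functionals, the convergence of fictitious play in $2\times n$ games is equivalent to expected-utility maximization by the two-action player. Risk aversion itself does no harm, since a concave utility function is allowed. Nonlinearity in probabilities always causes failure in some games. Convergence results for such agents must therefore restrict the game, as those of \cite{lmz} and Proposition~\ref{prop:convex} do.

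Three problems remain. First, our number of columns depends on the functional, and we do not know whether a universal bound exists. Second, Proposition~\ref{prop:convex} covers neither trajectories that slide along the indifference surface nor the discrete-time iterates. Third, our games are general-sum. It would be interesting to know whether convergence in zero-sum or identical-interest games gives similar characterizations.

\appendix

\section{Related Work}
\label{app:lit}

\paragraph{Fictitious play.} The geometric analysis of two-action games goes back to Metrick and Polak \cite{mp} and Berger \cite{berger}. Known cycles of classical FP require at least three actions for each player in nondegenerate two-player games; see \cite{shapley,fy,ssh}, and \cite{bp} for the computation of stable cycles. The Lyapunov function used for Theorem~\ref{thm:main}(a) contains the row player's regret, as in the zero-sum analyses of Hofbauer \cite{hofbauer} and Harris \cite{harris}.

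\paragraph{Nonlinear evaluation in games.} The closest work is \cite{lmz}, which introduced the model, pointed out the asymmetry between the two players, and asked for convergence conditions without a linear projection. In its CVaR orbit, a short reversal of $p$ is nested inside a long excursion. Our loop has the same shape. What is new here is that such a loop exists for every non-EU functional and can be made trapping. Equilibrium without the independence axiom is studied in \cite{crawford,fp}. Convergence of other learning rules to correlated equilibrium notions is proved in \cite{pa} for prospect theory and in \cite{mps} for convex risk measures.

\paragraph{Characterizations and local analysis.} The papers \cite{bb,sstw} derive expected-payoff behavior, or restricted risk attitudes, from axioms on solution concepts. Our criterion is dynamic. Studying preferences through local linear approximations is due to Machina \cite{machina}. The two cases in the proof of Lemma~\ref{lem:blow} correspond to whether the betweenness property \cite{dekel} holds locally. The weighted choice of scale in that proof is the standard point-selection device of blow-up arguments in analysis.

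\section{Proofs for Section~\ref{sec:main}}
\label{app:main}

\subsection{Proof of Theorem~\ref{thm:main}(a)}

The right-hand side of Equation~\eqref{eqt:ct} is upper semicontinuous with nonempty compact convex values. We use two facts about such inclusions from \cite{bhs}.
\begin{itemize}[leftmargin=*]
\item The limit set of a trajectory, or of a sequence~\eqref{eqt:dt}, is internally chain transitive. In particular, each of its points lies on a solution that is defined for all real times and stays in the limit set (Proposition~1.3, Lemma~3.5, and Theorem~3.6 there).
\item Let a continuous function be nonincreasing along solutions and strictly decreasing from every point outside a set $\Lambda$. If its values on $\Lambda$ form a set with empty interior, then every internally chain transitive set lies in $\Lambda$ (Proposition~3.27 there).
\end{itemize}

Let $u$ represent $\rho^1$. It is strictly increasing, so $\alpha_j:=u(A_{1j})-u(A_{2j})\ne0$. The advantage has the sign of $y:=\sum_j\alpha_jq_j$. Let $\mathcal T$ be the closed null set consisting of $0$, $1$, and the levels with $|J(p)|\ge2$. For $p\notin\mathcal T$ put $\beta(p):=\alpha_j$, where $J(p)=\{j\}$. This function is locally constant. Define
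\[
r:=y_+-py\ge0,\qquad\Phi(p,\q):=r-\int_0^p\beta(s)\,ds .
\]
Note that $r=0$ exactly when $p\in\BR^1(\q)$.

Along a solution write $\dot p=a-p$ and $\dot y=c-y$. Then $r=(a-p)y$. Since $\dot y=0$ almost everywhere on $\{y=0\}$, we have $\frac d{dt}y_+=a\dot y$ almost everywhere. Hence
\[
\dot r=(a-p)\dot y-\dot p\,y=\dot p\,c-2r .
\]
When $p_t\notin\mathcal T$ we have $c=\beta(p_t)$. At almost every time with $p_t\in\mathcal T$ we have $\dot p_t=0$, because $\mathcal T$ is null. In both cases $\frac d{dt}\int_0^{p_t}\beta=\dot p\,c$. Therefore $\dot\Phi=-2r$.

Let $\Lambda:=\{r=0,\ p\in\mathcal T\}$. At a point outside $\Lambda$, either $r>0$, or $y=0$ and $\dot y=\beta(p)\ne0$. So $\Phi$ decreases strictly from that point. The set $\Phi(\Lambda)$ lies in a Lipschitz image of $\mathcal T$ and is null. Thus every limit set lies in $\Lambda$.

Along a complete solution in the limit set, $p$ is continuous and takes values in $\mathcal T$, so it is constant. Then $\dot\q\in\BR^2(p)-\q$ for all real times, so $\q_0$ is a weighted average of points of $\BR^2(p)$. Hence $\q_0\in\BR^2(p)$. Together with $r=0$, this shows that the limit set lies in $\cE_\rho$.\qed

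\subsection{Proof of Proposition~\ref{prop:allais}}

Let $\rho$ be admissible and $|S|\ge2$. Every interior point of $\Delta(S)$ is regular: take $s^+=\max S$, $s^-=\min S$, and
\[
C_0=\Bigl\{w:\sum_{s'\le s}w_{s'}<0\text{ for all }s\in S\setminus\{\max S\}\Bigr\}.
\]
Suppose that there is no Allais point. Near each interior point, $\rho$ is then a strictly increasing function of $\int u\,dF$ for some strictly increasing $u:S\to\R$. Normalize $u(\min S)=0$ and $u(\max S)=1$. The level sets of $\rho$ determine the normalized $u$. So $u$ is locally constant as a function of the point, and hence equals one function $u_S$ throughout the interior.

In the interior, each set $\{\int u_S\,dF=c\}$ is convex and $\rho$ is locally constant on it. Thus $\rho(F)=\varphi(\int u_S\,dF)$, where $\varphi$ is locally, hence globally, strictly increasing. By continuity, $u_S$ represents $\rho$ on all of $\Delta(S)$. For $S\supset\{0,1\}$, renormalize so that $u_S(0)=0$ and $u_S(1)=1$. Expected-utility representations are unique up to positive affine maps, so these functions agree on common outcomes. They define one $u$ on $\R$, and $\rho$ is EU.\qed

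\section{Geometry of the Indifference Surface}
\label{app:geo}

\subsection{Proof of Lemma~\ref{lem:blow}}

\paragraph{Step 1: leaves.} Fix $\n\in C_0$ and put $E:=(\n,-\n)$. Let $X$ be a complement of $\R\n$ among the directions of $\Delta(S)$, and identify $(x,y)\in X\times\R$ with the lottery $H+x+y\n$. Choose $L$ such that $x+y\n\in C_0$ whenever $y>L|x|$. Choose $r_0>0$ such that the box $\{|x|\le r_0,\ |y|\le(L+2)r_0\}$ lies in $V$.

In this box $\rho^1$ is continuous and strictly increasing in $y$. By the cone property, for $|c|\le r_0$ the level set through $(0,c)$ is the graph of an $L$-Lipschitz function $g_c$ on $\{|x|\le r_0\}$. We call these graphs \emph{leaves}. They are strictly ordered by $c$ and fill the region between $g_{-r_0}$ and $g_{r_0}$. In this region, $D(F,G)>0$ exactly when $F$ lies on a higher leaf than $G$.

\paragraph{Step 2: the case where all leaves with $|c|<r_0$ are affine.} Write $g_c(x)=c+a(c)\cdot x$. Leaves do not cross, so $|a(c)-a(c')|\le|c-c'|/r_0$. If $a$ were constant, $\rho^1$ would be a strictly increasing function of $y-a\cdot x$ near $H$. So $a$ is a nonconstant Lipschitz function, and $a'(c_0)$ exists and is nonzero at some $c_0$. Pick $x_0\in X$ with $a'(c_0)\cdot x_0=1$.

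For a sequence $t\downarrow0$, map $(u,v,y)$ to the pair $(F,G)$ given by the two signs in
\[
\Bigl(\pm tvx_0,\ \ c_0+tu\pm\bigl(tv\,a(c_0)\cdot x_0+t^2y\bigr)\Bigr).
\]
The height of $F$ above the leaf $g_{c_0+tu}$ is $t^2(y-uv+o(1))$, uniformly on bounded sets. The height of $G$ above that leaf is the opposite number. The lemma holds with $f(u,v)=uv$ and $\nu=t^2$.

\paragraph{Step 3: choosing a scale when some leaf is not affine.} Now suppose that some $g_c$ with $|c|<r_0$ is not affine on an open chord $I$ of the ball. We restrict attention to this chord and regard $x$ as a scalar. Let
\[
\Omega:=\{(x,y):x\in I,\ g_{-r_0}(x)<y<g_{r_0}(x)\},
\]
and let $w(z)$ be the distance from $z$ to the complement of $\Omega$. For $z=(x,y)\in\Omega$ and $0<t<w(z)$, let $g$ be the leaf through $z$ and put
\[
\nu(z,t):=|g(x+t)-2g(x)+g(x-t)|\le2Lt .
\]

The non-affine leaf has a nonzero second difference with some step $t_*$. This difference is a sum of $4^k$ second differences with step $t_k:=2^{-k}t_*$, whose centers lie in a fixed compact subinterval of $I$. Hence there is $c_1>0$ such that, for large $k$,
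\[
m_k:=\sup\Bigl\{w(z)^4\,\nu(z,t)\,t^{-1/2}:\ z\in\Omega,\ 0<t\le t_k,\ t<w(z)\Bigr\}\ge c_1t_k^{3/2}.
\]
The supremum is finite. Choose $(z,t)$, depending on $k$, that achieves at least $m_k/2$, and write $\nu:=\nu(z,t)>0$. Then $2Lw(z)^4t^{1/2}\ge c_1t^{3/2}/2$, so $t/w(z)\to0$. If $|z'-z|\le w(z)/2$, then $w(z')\ge w(z)/2$. For large $k$, the definition of $m_k$ therefore gives
\begin{equation}
\label{eqt:holder}
\nu(z',t')\le32\,\nu\sqrt{t'/t}\qquad\text{whenever }|z'-z|\le w(z)/2,\ \ 0<t'\le t .
\end{equation}

\paragraph{Step 4: compactness.} Let $x$ be the first coordinate of $z$. Introduce coordinates $(\xi,Y)$ for the point $(x+t\xi,\ \ell(x+t\xi)+\nu Y)$. Choose the affine function $\ell$ so that the leaf through $z$ becomes a function $\gamma$ with
\[
\gamma(1)=\gamma(-1)=-\gamma(0)\in\{\tfrac14,-\tfrac14\}.
\]
The slope of $\ell$ is a chord slope of that leaf, so it is at most $L$ in absolute value.

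Fix a bound $M$, and consider a leaf through a point with $|\xi|\le2$ and $|Y|\le M$. Over $|\xi|\le4$ it stays within $O(t)$ of $z$. For large $k$, Equation~\eqref{eqt:holder} shows that in the new coordinates its second differences with step $s\le1$ are at most $32\sqrt s$. Its piecewise linear interpolants on the grids $2^{-i}\mathbb Z$ and $2^{-i-1}\mathbb Z$ therefore differ by at most $16\cdot2^{-i/2}$. Its interpolant on $\mathbb Z$ differs from an affine function by a universal bound. Consequently, the leaf is an affine function plus an element of a fixed compact subset of $C[-4,4]$.

By its normalization, $\gamma$ is bounded on $[-4,4]$ uniformly in $k$. Fix $M$ larger than this bound. Let $h$ be any leaf through a point with $|\xi|\le2$ and $|Y|\le M$. Then $h-\gamma$ does not change sign on $[-4,4]$, is affine up to a bounded error, and is bounded at a point of $[-2,2]$. So $h-\gamma$ is bounded on $[-4,4]$. These leaves are thus equicontinuous, uniformly in $k$.

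\paragraph{Step 5: the limit.} For $\xi,\xi'\in[-2,2]$, take $F=(\xi,Y)$ and $G=(\xi',-Y)$. The value $D(F,G)$ is continuous and strictly increasing in $Y$. Comparison with $\gamma$ shows that it is negative at $Y=-M$ and positive at $Y=M$. Let $f_k(\xi,\xi')$ be its zero. Then $D$ has the sign of $Y-f_k(\xi,\xi')$, and $f_k(\xi',\xi)=-f_k(\xi,\xi')$.

Let $h$ be the leaf through both points at $Y=f_k(\xi,\xi')$. Suppose that $h$ changes by less than $\epsilon$ when $\xi,\xi'$ are moved to $\xi_1,\xi_1'$. Then $(\xi_1,Y+\epsilon)$ is above $h$ and $(\xi_1',-Y-\epsilon)$ is below $h$, so $f_k(\xi_1,\xi_1')<Y+\epsilon$. Likewise $f_k(\xi_1,\xi_1')>Y-\epsilon$. Hence the $f_k$ are bounded and equicontinuous, and a subsequence converges uniformly.

We have $f_k(0,0)=0$ and $f_k(0,1)=f_k(0,-1)=\gamma(0)=\pm\frac14$. So the limit is not affine. Substituting $\xi=u+v$ and $\xi'=u-v$ gives the required $f$, and $\Lambda_k$ is the map $(u,v,Y)\mapsto(F,G)$. Its linear part is $O(t)$. Along a further subsequence $\Lambda_k(0)$ converges, and the limit lies in $\cV$ because the closed box lies in $V$.\qed

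\subsection{Proof of Lemma~\ref{lem:conf}}

Call $x_0$ a \emph{peak} if $t\mapsto f(x_0+t\sigma)-\lambda t$ has a strict local maximum at $0$ for some direction $\sigma\ne0$ and some slope $\lambda$. If $f$ is not convex on a segment, the segment contains a peak. To see this, subtract a chord that $f$ exceeds somewhere, add a small multiple of $t^2$, and take an interior maximizer.

A \emph{convex triple from $x_0$} is a triple of collinear points $x_0,x^*,x^{**}$, in this order, such that $f(x^*)$ is strictly below the chord joining the values at $x_0$ and $x^{**}$.

\paragraph{Step 1: some peak is the start of a convex triple.} Suppose first that some odd function $\varphi:=f(u,\cdot)$ is not linear. Then it is not convex, so it has a peak $v_0$. Oddness excludes $v_0=0$. After reflecting the variable and subtracting a linear function, we may assume that $v_0>0$ and $\varphi(\pm v_0)=0$.

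If $\varphi(v')<0$ for some $v'\in(-v_0,v_0)$, then $(v_0,v',-v_0)$ is a convex triple. Otherwise oddness gives $\varphi=0$ on $[-v_0,v_0]$. The peak condition to the left of $v_0$ then forces $\lambda<0$, and to the right it gives $\varphi(v_0+\epsilon)<0$ for small $\epsilon>0$. So $\varphi(-v_0-\epsilon)>0$, and $(v_0,0,-v_0-\epsilon)$ is a convex triple.

In the remaining case $f(u,v)=v\,a(u)$, with $a$ continuous and nonconstant. The function $f$ is not convex, because convexity and the symmetry would make it affine. So it has a peak $(u_1,v_1)$. By linearity in $v$, the point $(u_1,\epsilon v_1)$ is a peak for every $\epsilon\in(0,1]$. There is $t$ with $a(u_1+t)\ne a(u_1+t/2)$, since otherwise repeated halving would give $a\equiv a(u_1)$. For one choice of sign,
\[
(u_1,0),\qquad(u_1+t/2,\pm\tfrac14),\qquad(u_1+t,\pm\tfrac12)
\]
is a convex triple. By continuity, there is also a convex triple from $(u_1,\epsilon v_1)$ for small $\epsilon$.

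\paragraph{Step 2: conditions (a) and (b).} Fix a peak $x_0$, with direction $\sigma$ and slope $\lambda$, and a convex triple from it. Define $\kappa>0$ by $x^{**}=x^*+(x^*-x_0)/\kappa$. By continuity, (b) holds for all graph points $P_1,P_2$ over points near $x_0$ and all graph points $P_3$ over points near $x^*$.

Fix $t_0>0$ such that $0$ is the unique maximizer of $f(x_0+t\sigma)-\lambda t$ on $[-t_0,t_0]$. Let $\lambda'$ be close to $\lambda$, and put $\varphi(t):=f(x_0+t\sigma)-\lambda't$ on this interval. Take a value $\mu$ slightly below $\max\varphi$. Let $t_-<t_+$ be the smallest and largest $t$ with $\varphi(t)\ge\mu$. Both can be made as close to $0$ as we wish. We have $\varphi(t_\pm)=\mu$, and $\varphi<\mu$ outside $[t_-,t_+]$. So the two graph points over $x_0+t_\pm\sigma$ satisfy (a), in either order. Their difference is $\pm s'(\sigma,\lambda')$, where $s':=t_+-t_->0$.

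\paragraph{Step 3: condition (c).} Carry out Step~2 for two slopes $\lambda'>\lambda''$, obtaining small gaps $s'$ and $s''$. Order the first pair so that $P_1-P_2=-s'(\sigma,\lambda')$, and the second so that $P_1-P_2=s''(\sigma,\lambda'')$. Put $\chi(t):=f(x^*+t\sigma)$. Suppose that (c) fails for both pairs and for all $P_3$ over points near $x^*$. Then, for $0\le t\le s'+s''$,
\[
\chi(t+s')-\chi(t)\ge s'\lambda',\qquad\chi(t+s'')-\chi(t)\le s''\lambda'' .
\]
Integrate the first inequality over $[0,s'']$ and the second over $[0,s']$. Both left-hand sides become $\int_0^{s'+s''}\chi-\int_0^{s'}\chi-\int_0^{s''}\chi$. This gives $\lambda'\le\lambda''$, a contradiction.\qed

\section{Construction of the Cycle}
\label{app:cycle}

\subsection{Proof of Lemma~\ref{lem:loop}}

\paragraph{Step 1: four limiting passes.} Take $\kappa,P_1,P_2,P_3,R$ from Lemma~\ref{lem:conf}. Put $\theta:=\kappa/(1+\kappa)$, $\hat y:=(0,0,1)$, and $Q:=P_1+\kappa(P_1-P_2)$. By (c), there are a graph point $P_0$ and $c>0$ with $P_3+P_1-P_2=P_0-c\hat y$.

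Let $\Psi:[0,3]\to\R^3$ be the polygonal path whose values at $s=0,1,2,3$ are
\[
P_0,\qquad Q-\epsilon\hat y,\qquad P_1-\epsilon\hat y,\qquad Q+P_3-P_2-\epsilon\hat y .
\]
Between consecutive integers it has three pieces: it rises vertically by $M$, moves horizontally, and descends vertically. Define
\[
\xi^1:=\Psi,\quad\xi^2:=P_1-\frac{\Psi-P_1}\kappa,\quad\xi^3:=P_2+\Psi-Q,\quad\xi^4:=P_3-\frac{\Psi-Q-P_3+P_2}\kappa .
\]
For $\epsilon=0$, their relevant values are
\[
\begin{array}{c|cccc}
&s=0&s=1&s=2&s=3\\\hline
\xi^1&P_0&Q&P_1&\\
\xi^2&&P_2&P_1&\\
\xi^3&&P_2&P_2+\kappa(P_2-P_1)&P_3\\
\xi^4&P_0-(c/\theta)\hat y&R&R+P_1-P_2&P_3
\end{array}
\]
Between these parameters, the horizontal positions stay in a compact subset of the square, where $f$ is bounded. Also, $\xi^1,\xi^3$ are raised there, and $\xi^2,\xi^4$ are lowered. We fix $\epsilon>0$ small and $M$ large. Conditions (a) and (b) then give the following itinerary.
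\begin{itemize}[leftmargin=*]
\item As $s$ increases from $0$, $\xi^1$ stays above the graph until it reaches $P_1$, inside the descending piece that ends at $s=2$.
\item From there, as $s$ decreases, $\xi^2$ stays below the graph until it reaches $P_2$, inside the rising piece that starts at $s=1$.
\item From there, as $s$ increases, $\xi^3$ stays above the graph until it reaches $P_3$, inside the descending piece that ends at $s=3$.
\item From there, as $s$ decreases, $\xi^4$ stays below the graph all the way to $s=0$.
\end{itemize}

\paragraph{Step 2: a schedule that realizes these passes.} Fix $\lambda>0$ with $Z_\infty\pm\lambda E\in\cV$, and put $r_k:=\|L_k\|+\nu_k\to0$. Omit the first rising piece of $\Psi$. Assign to the other pieces, in order, consecutive intervals of levels starting at $\theta$. A piece with displacement $\psi$ receives an interval of length $l$, on which
\[
b:=\Lambda_k\bigl((1-\theta)\psi/l\bigr).
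\]
For a vertical piece take $l:=(1-\theta)|\psi|\nu_k/\lambda$, so that $b=Z_k\pm\lambda E$. For a horizontal piece take $l:=\sqrt{r_k}$, so that $b\to Z_\infty$. Above the last interval put $b:=W$. For large $k$ all these values lie in $\cZ$, and all the lengths tend to zero.

Since $\Lambda_k$ is affine, we can compute passes in $\R^3$ and then apply $\Lambda_k$. Parametrize one interval linearly by $s\in[0,1]$. Up and down passes satisfy, respectively,
\[
\frac{d\xi}{ds}=\frac{(1-\theta)\psi-l\xi}{1-p},\qquad\frac{d\xi}{ds}=-\frac{(1-\theta)\psi-l\xi}{p}.
\]
As $k\to\infty$, the right-hand sides tend to $\psi$ and $-\psi/\kappa$. Hence passes whose initial data converge tend uniformly to translates of $\Psi$ or of $-\Psi/\kappa$.

Start an up pass at level $\theta$ from $\xi^+:=P_0+M\hat y$. By Lemma~\ref{lem:blow}, for large $k$ it has $D>0$ until it is close to $P_1$, and its continuation has $D<0$ slightly beyond $P_1$. On this piece the velocity in $\cZ$ is $b-Z=-\lambda E+o(1)\in-C$. By Equation~\eqref{eqt:cone}, $D$ decreases strictly in time there, whichever way $p$ moves. So the pass meets $\{D=0\}$ at a unique point, which tends to $P_1$ in the magnified coordinates. The down pass from that point has $D<0$ while it remains on this piece, and it converges to $\xi^2$.

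The same argument applies at $P_2$, with velocity $\lambda E+o(1)\in C$, and then at $P_3$. We obtain four passes with the signs and turning conditions of Definition~\ref{def:loop}. The last returns to level $\theta$ at a point
\[
\xi_k^-\to P_0-(c/\theta+M/\kappa)\hat y .
\]

\paragraph{Step 3: exact alignment.} The horizontal coordinates of $\xi^+$ and $\xi^-_k$ differ by $o(1)$. We remove this difference. On $[\theta-l,\theta]$, with $l:=\sqrt{r_k}$, put $b:=\Lambda_k(\beta)$ for a horizontal vector $\beta$. Continue the first pass backward and the last pass forward. At level $\theta-l$ they are at
\[
\xi^++\frac l{1-\theta}(\xi^+-\beta)\qquad\text{and}\qquad\xi_k^-+\frac l\theta(\beta-\xi_k^-).
\]
There is a unique $\beta$ for which these points have the same horizontal coordinate $x_k$, and it satisfies $l\beta\to0$. Thus both passes move by $o(1)$ and keep their signs. Moreover $b-Z_k=L_k\beta=o(r_k/l)\to0$.

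Below level $\theta-l$ put $b:=\Lambda_k(x_k,0)+\lambda E$. Both passes now keep the horizontal coordinate $x_k$ exactly. As in Step~2, they converge to $\xi^1$ and $\xi^4$ on the omitted rising piece. Continued backward, the first pass therefore meets $\{D=0\}$ at a point $T$, at a level $\bar p$ that tends to $\theta$. At that level the last pass is at
\[
Z^-=T-\nu_k\bigl(c/\theta+o(1)\bigr)E ,
\]
and it has had $D<0$ throughout this interval. So $T-Z^-\in C$. For a fixed large $k$, we have a loop.

\paragraph{Step 4: pure columns at the turning points.} We first record a stability property. By Equation~\eqref{eqt:pass}, a pass depends continuously on its initial level, on its initial point, and on $b\in L^1$. Suppose that we change $b$ slightly in $L^1$ and move the initial point slightly within $\{D\ge0\}$. Suppose also that, near the start and near each turning point, the velocity stays in the same cone, $C$ or $-C$. Away from those points the signs of $D$ are strict, and near them $D$ is strictly monotone. Hence the four passes persist with the same signs, and the turning levels and the return point vary continuously.

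Let $\mathbf c=(c_1,c_2,c_3)$ range over a small closed cube centered at the three turning levels. For small $\zeta>0$, replace $b$ by $W$, $U$, and $W$ on the intervals $[c_i-\zeta,c_i+\zeta]$. By Equation~\eqref{eqt:cone}, the cone conditions are preserved. The new turning levels are continuous in $\mathbf c$, and they tend to the old ones uniformly as $\zeta\to0$. For small $\zeta$ they thus define a continuous map of the cube into itself. Brouwer's theorem gives a fixed point, at which each turning level is the center of its pure interval. Since $C$ is open, $T-Z^-\in C$ still holds.\qed

\subsection{Proof of Lemma~\ref{lem:trap}}

\paragraph{Step 1: the schedule below the loop.} Take the loop of Lemma~\ref{lem:loop}, and put $v:=T-Z^-\in C$. For small $\sigma,h\in(0,1)$, define
\[
b^\circ:=T+hv,\qquad p_h:=\bar p\,\frac{h(1+\sigma)}{1+h},\qquad Z^\flat:=T-h^2v .
\]
Redefine $b:=U$ on $[0,p_h]$ and $b:=b^\circ$ on $(p_h,\bar p)$. Let $\mathcal B\subset\cV$ be the closed ball of radius $\epsilon\le\sigma$ about $Z^-$, where $\epsilon$ is so small that $\frac\sigma2v-w\in C$ for all $|w|\le\epsilon$. We will fix $\sigma$ first, then $\epsilon$, and then $h$. Constants in $O(\cdot)$ depend only on the loop.

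We call $[0,p_h)$ and the three open pure intervals around the turning levels the \emph{walls}. Consider Lipschitz paths $(p_t,Z_t)$ with $-p\le\dot p\le1-p$ and the following two properties.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item The path is an up pass of $b$ while $D>0$, and a down pass of $b$ while $D<0$.
\item While $p$ lies in a wall, $\dot Z=b(p)-Z$.
\end{enumerate}
Inside a wall, $D$ is strictly monotone in time. So such a path crosses $\{D=0\}$ there at a single instant and reverses direction.

\paragraph{Step 2: these paths return to $K$.} Start at $(\bar p,Z^-+w)$ with $|w|\le\epsilon$. At level $r\bar p\ge p_h$, the down pass satisfies
\[
T-Z=r\bigl[(1+h-h/r)\,v-w\bigr],\qquad1+h-\frac hr\ge\frac{(1+h)\sigma}{1+\sigma}\ge\frac\sigma2 .
\]
Thus $T-Z\in C$, and $D<0$ down to level $p_h$. At that level $|Z-T|=O(\sigma h)$.

A time $t$ after entering the wall $[0,p_h)$, we have $Z_t-T=(1-e^{-t})(U-T)+O(\sigma h)$. This vector lies in $C$ once $t$ exceeds a constant times $\sigma h$. So $D$ changes sign within time $O(\sigma h)$. Meanwhile $p$ falls by only $O(\sigma h^2)$, and it then climbs back to $p_h$ in time $O(\sigma h^2)$. The path leaves the wall at a point $Z'$ with $D(Z')>0$ and $|Z'-T|=O(\sigma h)$.

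Fix $\sigma$ so small that $b^\circ-Z'=h(v+O(\sigma))\in C$. The up pass moves along the segment from $Z'$ toward $b^\circ$, so $D$ stays positive. It reaches level $\bar p$ within $O(h)$ of $T$. For small $h$, the stability property in the proof of Lemma~\ref{lem:loop} now applies. The path makes three turns, each inside a wall, and crosses level $\bar p$ downward within $\epsilon/2$ of $Z^-$. We also take $h$ so small that the minimum of $p$ lies in $[3p_h/4,\bar p/4]$, and we put $p_{\min}:=p_h/2$.

Next start at $(0,Z^\flat)$, where $D<0$. The path stays at level $0$ for a time $O(h^2)$, until $D$ changes sign. It then leaves the wall at a time $t$ with $p_h\le t=O(h)$. The exit point satisfies
\[
Z'-T=(1-e^{-t})(U-T)-e^{-t}h^2v\in C
\]
for small $h$. The segment from $Z'$ to $b^\circ$ lies in $T+C$ and within $O(h)$ of $T$. So the path again enters the loop and crosses level $\bar p$ downward within $\epsilon/2$ of $Z^-$.

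Fix such an $h$. For both kinds of start, $Z$ stays in $\cV$, and the return time lies in $[2\tau_0,\tau-1]$ for some constants $\tau_0,\tau>0$.

\paragraph{Step 3: purification.} Write each non-vertex value of $b$ as a convex combination of types, using all types with positive weights for the interior point $b^\circ$. Divide the corresponding interval into $m$ equal parts. Divide each part among the types in proportion to their weights. This defines pure schedules $b_m$ that agree with $b$ on the walls and converge weakly to $b$. Each of them satisfies (i).

Choose $\eta_m\le1/m$ such that the $\eta_m$-neighborhood of the breakpoints of $b_m$ has measure at most $1/m$. Suppose that for every $m$ some $\eta_m$-trajectory of $b_m$ violates (ii) or (iii). These paths are uniformly Lipschitz. A subsequence converges uniformly on $[0,\tau]$ to a path that starts in $K$ or at $(0,Z^\flat)$.

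The limit satisfies (P2), because $b_m=b$ on the walls. To check (P1), take a compact time interval on which the limit has $D>0$. On it, the approximating paths have $\dot p=1-p+o(1)$, and this speed is bounded away from zero. So they spend a vanishing amount of time within $\eta_m$ of a breakpoint. Changing variables from time to level and using weak convergence, we find that the limit is an up pass of $b$. The case $D<0$ is the same when $p>0$, and at $p=0$ it follows from (P2).

By Step~2, the limit stays in the open set $\cV$ and crosses level $\bar p$ transversally in the interior of $\mathcal B$. If it starts in $K$, its minimal level lies strictly inside $(p_{\min},\bar p/2)$. For large $m$ the approximating paths therefore satisfy (ii) and (iii), a contradiction. So some pair $(b_m,\eta_m)$ has the required properties.\qed

\subsection{Proof of Lemma~\ref{lem:col}}

We choose the rows of $B$ in decreasing order of $j$, always with $B_{j1}>B_{j2}$. Each $G_j$ is then continuous and strictly increasing. Start with $B_{n\cdot}=(1,0)$. Given $G_{j+1}$, the intermediate value theorem gives $s$ with $\rho^2(\delta_s)=G_{j+1}(\pi_j)$. Put $B_{j\cdot}:=(s+\epsilon,s)$, with $\epsilon>0$ so small that $\rho^2(\delta_{s+\epsilon})<G_{j+1}(\pi_j+\eta')$. Then
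\[
G_j>G_{j+1}\text{ on }[0,\pi_j-\eta'],\qquad G_j<G_{j+1}\text{ on }[\pi_j+\eta',1].
\]
These inequalities imply the claim. They are strict on compact sets, so they persist under small changes of $B$.\qed

\subsection{Proof of Theorem~\ref{thm:cycle}}

\paragraph{Step 1: the games.} Take $b,K,\eta$ from Lemma~\ref{lem:trap}. Introduce one column for each interval of $b$, with row payoffs given by its type. Choose $B$ by Lemma~\ref{lem:col}, with $\eta'<\eta/2$. Let $\mathcal G$ be a small neighborhood of this game. We keep the map $\q\mapsto Z(\q)$ defined by the unperturbed types. By Assumption~\ref{asp:cont}, we may assume that $|d(\q)-D(Z(\q))|<\eta/2$ for all $\q$ and all games in $\mathcal G$.

Then $(p_t,Z(\q_t))$ is an $\eta$-trajectory whenever $(p_t,\q_t)$ solves Equation~\eqref{eqt:ct}. A discrete step of size $\gamma$ coincides with running $\dot\z=(a_k,\e_{j_k})-\z$ for time $-\log(1-\gamma)$. These times have an infinite sum. By the uniform continuity of $D$, the interpolated iterates also form an $\eta$-trajectory once the step sizes are small enough, whatever the tie-breaking.

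\paragraph{Step 2: parts (i) and (ii).} Let $O$ be the set of $(p,\q)$ for which $(p,Z(\q))$ is at distance less than $\eta$ from $K$. It is open, and it is nonempty because every type occurs. We apply Lemma~\ref{lem:trap} repeatedly. The process keeps $Z\in\cV$ forever, and $p$ alternates between $\bar p$ and levels at most $\bar p/2$.

At an equilibrium, $\q$ has at most two columns in its support, by Lemma~\ref{lem:col}. Since $|S|\ge3$, the point $Z(\q)$ then lies on the boundary of $\cZ$. The set $\cV$ is at a positive distance from this boundary, and $Z$ is a linear map. This proves both inequalities in~\eqref{eqt:osc}.

\paragraph{Step 3: part (iii).} Let $\rho^1$ be monotone. We add columns that steer the first iterates. Put $W':=(\delta_{\min S},\delta_{\max S})$. By monotonicity, $D\le D(Z^\flat)<0$ on the segment from $W'$ to $Z^\flat$.

Choose a sequence of types whose running averages tend to $Z^\flat$, and put a long block of copies of $W'$ in front of it. Call the resulting sequence $V_0,V_1,\dots$, and let
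\[
Y_k:=\frac{W'+V_0+\dots+V_{k-1}}{k+1}.
\]
If the block is long enough, all $Y_k$ are so close to the segment that $D(Y_k)<0$. Also $Y_k\to Z^\flat$. Fix $N$ such that $|Y_N-Z^\flat|<\eta/4$ and steps of size at most $1/(N+2)$ are small enough for Step~1. Then fix $\pi>0$ with
\[
3\pi<\min\Bigl\{\eta,\ p_{\min},\ \frac{e^{-\tau-1}}{N+1}\Bigr\}.
\]
Modify $b$ only on the zone $[\pi/(N+\frac12),2\pi]$, so that it is pure and equals $V_k$ near $\pi/(k+1)$ for $0\le k<N$. Build the game from this schedule as in Step~1, with $\eta'$ small compared with these intervals. A process that starts in $O$ is an $\eta$-trajectory of the unmodified schedule as long as $p>3\pi$. By Lemma~\ref{lem:trap}(iii) it never goes below $p_{\min}$. So parts (i) and (ii) remain valid.

Let $O'$ be a small neighborhood of $(\pi,\e_j)$, where column $j$ has type $W'$. Shrink $\mathcal G$ if necessary, and start in $O'$ with $k_0=1$. By induction on $k<N$, the row player chooses $a_k=0$, we have $p_k=p_0/(k+1)$, and the column played has type $V_k$. Hence $(p_N,Z(\q_N))$ is within $\eta$ of $(0,Z^\flat)$.

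Now let $k\ge N$. If the row player has never chosen $a=1$, then $p_k\le p_0/(N+1)$ lies below the modified zone. Otherwise $p_k\ge1/(k+1)$. The interpolated time from step $N$ to step $k$ is $\log\frac{k+1}{N+1}$. While this time is at most $\tau+1$, we have $1/(k+1)>3\pi$, which lies above the zone. So during this period the iterates form an $\eta$-trajectory of the unmodified schedule. By Lemma~\ref{lem:trap} they reach $K$, and Step~2 applies from then on.\qed

\section{Proof for Section~\ref{sec:convex}}
\label{app:convex}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Exchanging the row actions if necessary, assume that $d$ is convex. Whenever $p_t\to p_\infty$, every limit point of $\q_t$ lies in $\BR^2(p_\infty)$, because $J(p)\subseteq J(p_\infty)$ for $p$ near $p_\infty$. If $d(\q_t)$ changes sign finitely often, then $p_t$ tends to $0$ or $1$, and the continuity of $d$ shows that all limit points are equilibria. So assume that up and down passes alternate forever.

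\paragraph{Step 1: the minima increase.} Consider an up pass from a zero of $d$ at level $c$ to a zero $\q^*$ at level $\bar c$, followed by a down pass to level $c'$. Choose an affine $\ell\le d$ with $\ell(\q^*)=0$. Since $d$ is Lipschitz, we may take $|\ell|\le M$ on $\Delta_n$, with $M$ independent of the pass. Put $y:=\ell(\q)$, and put $\beta(p):=\ell(\e_j)$ when $J(p)=\{j\}$.

The up pass starts with $y\le0$ and ends with $y=0$. So Equation~\eqref{eqt:pass} gives
\[
\int_c^{\bar c}\frac{\beta(p)}{(1-p)^2}\,dp\ge0 .
\]
On the down pass we have $y\le d\le0$ and $p\,dy/dp=y-\beta$. Hence
\[
\frac d{dp}\,\frac{py}{(1-p)^2}=-\frac{\beta}{(1-p)^2}+\frac{2y}{(1-p)^3}.
\]
Integrate from $s:=\max\{c,c'\}$ to $\bar c$, using $y=0$ at level $\bar c$ and $y\le0$ at level $s$. We obtain
\[
0<2\int_s^{\bar c}|d|\,dp\le2\int_s^{\bar c}\frac{|y|}{(1-p)^3}\,dp\le-\int_s^{\bar c}\frac{\beta}{(1-p)^2}\,dp\le\int_c^s\frac{\beta}{(1-p)^2}\,dp .
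\]
This forces $c'>c$, and it gives the following bound along the down pass:
\begin{equation}
\label{eqt:depth}
2\int_{c'}^{\bar c}|d|\,dp\le M\Bigl(\frac1{1-c'}-\frac1{1-c}\Bigr).
\end{equation}

\paragraph{Step 2: the maxima have the same limit.} The minima increase to some $c_\infty>0$. If $c_\infty=1$, then $p_t\to1$. If $c_\infty<1$, the right-hand side of Equation~\eqref{eqt:depth} tends to zero. Suppose that the maxima do not tend to $c_\infty$. Then infinitely many down passes cross a fixed interval of levels on which a single column $j$ is played. A subsequence of these portions converges to a set $\{(1-\lambda)\q+\lambda\e_j:0\le\lambda\le\epsilon\}$ with $\epsilon>0$. By Equation~\eqref{eqt:depth}, $d$ vanishes on this set, contrary to the hypothesis. Hence $p_t\to c_\infty$ in all cases.

Since $c_\infty>0$, the durations of the down passes tend to zero, so $\liminf d(\q_t)\ge0$. If $c_\infty<1$, the durations of the up passes also tend to zero, so $d(\q_t)\to0$. Every limit point is therefore an equilibrium.
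\end{proof}

\end{document}
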